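# Exact Asymptotics of the Multicast Transmission Capacity of Multihop Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multicast, a packet must reach every receiver of a cluster within $\tau$ slots while other clusters interfere. Liu and Andrews estimated the largest density of clusters that a Poisson network can carry under this requirement. For clusters with $k$ receivers on average, divided into $v$ regions, they obtained the order $k^{-v/\tau}$ by treating decoding failures as independent. We drop this approximation, optimize over all adaptive rules that select one transmitter per slot, and find the first-order asymptotics of the density as $k\to\infty$ at every scale of the delay. For $\tau\ll\ln k$ the true order is the polynomially larger $k^{-2/(\alpha m\tau)}$, where $\alpha$ is the path loss exponent and $m$ is the Nakagami parameter. This holds for any temporal correlation of the interferers, and relaying does not improve even the leading constant. When the interferers are independent across slots and $\ln k\ll\tau\ll k$, the mean number of interferers per cluster area can be as large as $\kappa\tau/\ln(k/\tau)$ and asymptotically no larger, with $\kappa$ explicit. We also treat the remaining delays. At a constant rate, the multicast transmission capacity peaks when $\tau$ is of order $k$, and its peak does not decay with $k$.

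**Keywords:** multicast outage, transmission capacity, interference correlation, relaying, stochastic geometry.

## I. Introduction

A multicast packet is delivered only when its last receiver has decoded it. The capacity of a multicast network therefore depends on how the failures of different receivers are related. Each receiver has its own fading, but all of them face the same interferers. One nearby interferer can cause many failures, which together count as a single outage, and in its absence failures are much rarer than their average suggests.

This paper computes the *multicast transmission capacity* (MTC) of Liu and Andrews [1] with this dependence retained. It also determines how much can be gained by letting receivers relay the packet.

### A. Motivation and Related Work

Transmission capacity was introduced for unicast in [2] and extended to multicast in [1], [3]. Let $k$ be the mean number of receivers in a cluster, $\tau$ the allowed delay, and $\epsilon$ the allowed outage probability. The scheme of [1] divides a cluster into $v$ regions and spends $\tau/v$ slots on each. Its main result [1, Theorems 1 and 2] gives the maximum mean number of interferers per cluster area as
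$$\Theta\Big(v\,\big[\epsilon(\tau+v)/k\big]^{v/\tau}\Big),\qquad\text{provided } k\ge v\,\epsilon^{1-\tau/v}. \tag{1}$$
The derivation treats the failed receivers as a Poisson process and neglects correlation between slots. It gives no converse for other relaying schemes.

Lin et al. [4] pointed out that the covered receivers are not Poisson, and computed pairwise correlations and the mean number covered. Khoshkholgh et al. [5] studied the number of retransmissions needed in single-hop multicast. The closest precedent for our short-delay result is due to Haenggi [6]. Under Rayleigh fading, the probability that $n$ co-located antennas all decode one transmission has a logarithm of order $-n^{2/\alpha}$ rather than $-n$. The same exponent appears in the spatial outage capacity [7]. Temporal correlation on a single link is analyzed in [8], and conditioning on the interferer positions is the viewpoint of the meta distribution [9]. An upper bound for unicast with dynamic routing is given in [10]. We know of no earlier determination of the MTC for the exact outage event, or of a converse over all relaying rules.

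### B. Main Contributions

Table I summarizes the results. Every sequence of delays has a subsequence that falls in one of its rows. Each row consists of a policy and a matching converse over all policies.

**Table I.** Maximum mean number $\bar\Lambda$ of interferers per cluster area as $k\to\infty$.

| Delay | $\bar\Lambda\sim$ | Interferers across slots | Theorem |
|---|---|---|---|
| $\tau$ fixed | $w_\tau\,k^{-2/(\alpha m\tau)}$ | any dependence | 1(a) |
| $1\ll\tau\ll\ln k$ | $w_\infty\,k^{-2/(\alpha m\tau)}$ | independent (the order holds for any dependence) | 1(b) |
| $\tau\sim\theta\ln k$ | $V^{-1}(1/\theta)$ | independent | 2(a) |
| $\ln k\ll\tau\ll k$ | $\kappa\,\tau/\ln(k/\tau)$ | independent | 2(b) |
| $\tau\sim\theta k$ | $h(\theta)\,k$ | independent | 3(a) |
| $\tau\gg k$ | $k\ln\tau/(c_0\ln k)$ | independent | 3(b) |

For fixed $\tau$ and $v$, the first row exceeds (1) by a factor of order $k^{(v-2/(\alpha m))/\tau}$. Thus (1) is not tight for the exact outage event, and the true exponent depends on both path loss and fading. The table also shows that relaying gives an unbounded gain exactly when $\tau\gg\ln k$.

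Two entries are not in closed form. The function $V$ is the value of a deterministic max–min problem. The function $h$ is defined through a subadditive limit, and at its jumps, if there are any, we only place the answer between the one-sided limits.

The proofs use Sellke's threshold construction for epidemics [11], the radial spanning tree [12], a subadditive argument in the style of [13] with the disc packing of [14], and component counts for random geometric graphs [15], [16].

### C. Paper Organization

Section II sets up the model. Section III treats short delays, where single-hop multicast is optimal. Section IV treats longer delays and the gain from relaying. Section V concludes. Auxiliary results and the longer proofs are in the appendices.

## II. Network Model and Preliminaries

### A. Clustered Network Model

The source of the reference cluster is at the origin. Its receivers form a Poisson point process (PPP) of intensity $\lambda_{\mathsf r}$ in the disc of radius $s$. In each slot the transmitters of the other clusters form a PPP of intensity $\lambda_{\mathsf t}$. All nodes use the same power, noise is ignored, and the path loss is $r^{-\alpha}$ with $\alpha>2$.

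Power gains are independent across links and slots, with density $m^mx^{m-1}e^{-mx}/\Gamma(m)$, where $m\ge1$. A receiver is *informed* from the first slot in which its signal-to-interference ratio (SIR) is at least $\beta$.

The SIR is invariant under dilation, so only
$$k=\pi s^2\lambda_{\mathsf r},\qquad \Lambda=\pi s^2\lambda_{\mathsf t}$$
matter. We call $\Lambda$ the *intensity*. We rescale the cluster to the closed unit disc $D$ and write the interferers of slot $t$ as $\Lambda^{-1/2}\Pi_t$, where $\Pi_t$ is a PPP of intensity $1/\pi$. The sequence $(\Pi_t)$ has a fixed joint law and is independent of the receivers and the gains.

We say that the *slots are independent* if the $\Pi_t$ are independent, as in the analysis of [1]. Other examples are static interferers and ALOHA thinnings of a single PPP.

**Remark 1.** In [1] the path gain is set to zero below unit distance. Taken literally, this makes nearby receivers unreachable, and the calculation there uses the pure power law over the whole disc, as we do. Treating nearby receivers as served and discarding nearby interferers would only lower the single-hop outage. The improved exponent is therefore achievable under that reading too.

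Put $p=\alpha m$ and $\delta=2/\alpha$. The distribution function of a gain $H$ is
$$F(x)=x^m\phi(x),\qquad \phi(x)=\frac{m^m}{\Gamma(m)}\int_0^1u^{m-1}e^{-mxu}\,du,$$
and $\phi$ is continuous and decreasing. Let $\Pi$ be a copy of $\Pi_1$, let $\rho$ be the distance from the origin to its nearest point, and let $S=\sum_{x\in\Pi}H_x|x|^{-\alpha}$. Then $\rho^2$ is a unit exponential, and [17]
$$\mathbb E\,e^{-uS}=\exp\big(-\Gamma(1-\delta)\,\mathbb E[H^\delta]\,u^\delta\big). \tag{2}$$
The same formula holds with $H\equiv1$. A subscript $t$ marks a quantity computed from $\Pi_t$.

### B. Multicast Policies and Outage

A *policy* selects the transmitter $Z_t$ of slot $t$ from the source and the receivers informed earlier. It may use the receiver positions, the decoding outcomes and interferer positions of all earlier slots, and independent random choices. It does not observe the channel of the current slot. Receivers do not combine signals across slots.

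The *single-hop* policy is $Z_t\equiv0$. The multihop scheme of [1] is also covered, since ignoring a reception or leaving a slot silent cannot help. An *outage* occurs if some receiver is uninformed after slot $\tau$.

### C. Definition of Multicast Transmission Capacity

**Definition 1.** Let $\bar\Lambda=\bar\Lambda(k,\tau)$ be the supremum of the intensities at which some policy has outage probability at most $\epsilon$. Let $\bar\Lambda^{\rm sh}$ be the corresponding supremum for the single-hop policy. Following [1], the MTC at rate $b$ is
$$C_\epsilon=\frac{(1-\epsilon)\,b\,\bar\Lambda}{\pi s^2\,\tau}.$$

Both $\bar\Lambda$ and $\bar\Lambda^{\rm sh}$ are nondecreasing in $\tau$. Throughout, $\alpha,m,\beta$ and $\epsilon\in(0,1)$ are fixed, $k\to\infty$, and $\tau$ may depend on $k$. We write $f\sim f'$ if $f/f'\to1$, and "w.h.p." for "with probability tending to one". The symbols $O_P$ and $o_P$ denote bounds in probability, $B(z,r)$ is a disc, and $|A|$ is the area of $A$.

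## III. Multicast Transmission Capacity with Single-Hop Multicast

### A. The Process of Informed Receivers

Given the interferer positions, a receiver at $y$ fails to decode a transmitter at $z$ in slot $t$ with probability
$$q_t(y,z)=\mathbb E\Big[F\Big(\beta|y-z|^\alpha\sum_{x\in\Pi_t}H_x\,|\Lambda^{-1/2}x-y|^{-\alpha}\Big)\,\Big|\,\Pi_t\Big].$$
These failures are conditionally independent. The single-hop outage probability is therefore
$$1-\mathbb E\exp\Big(-\frac k\pi\int_D\prod_{t=1}^\tau q_t(y,0)\,dy\Big). \tag{3}$$
The approximation of [1] moves the expectation inside the exponential. By Jensen's inequality, this overestimates the outage.

Adaptive policies have no formula like (3). We use instead the following version of Sellke's construction [11].

**Lemma 1.** *Give each receiver $y$ an independent unit exponential* clock *$E_y$. Define its* exposure
$$X_t(y)=-\sum_{i\le t}\ln q_i(y,Z_i),$$
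*and declare $y$ informed after slot $t$ when $X_t(y)\ge E_y$. For every policy, this rule gives the correct joint law of the receivers, interferers, transmitters and informed sets.*

*Proof.* Condition on the receivers, all interferers, and the random choices of the policy. A history of informed sets up to slot $t-1$ determines $Z_1,\dots,Z_t$. It also confines each clock to an interval, which is $(X_{t-1}(y),\infty)$ if $y$ is uninformed. By memorylessness, the uninformed receivers remain so after slot $t$ independently, with probabilities $q_t(y,Z_t)$. Induction on $t$ completes the proof. ∎

At low intensity the interferers are far away, and $q_t$ factors into a geometric term and the variable
$$W_t=\phi(0)\,\beta^m\,\mathbb E[S_t^m\mid\Pi_t].$$

**Lemma 2.** *We have $\mathbb E|\ln W_t|<\infty$ and $W_t\ge\phi(0)\beta^m\rho_t^{-p}$. For all $y,z\in D$ the following hold.*

*(i) If $\rho_t>\sqrt\Lambda$, then $q_t(y,z)\le(1-\sqrt\Lambda/\rho_t)^{-p}\Lambda^{p/2}W_t|y-z|^p$.*

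*(ii) There is a variable $W_t^-$, depending only on $\Pi_t$ and $\Lambda$, such that $q_t(y,z)\ge\Lambda^{p/2}W_t^-|y-z|^p$ at every intensity at least $\Lambda$. As $\Lambda\downarrow0$, we have $W_t^-\uparrow W_t$ and $\mathbb E\ln(W_t/W_t^-)\to0$.*

*Proof.* See Appendix II-A. ∎

### B. Single-Hop Capacity and Its Optimality

**Theorem 1.** *Let $(\Pi_t)$ have any joint law.*

*(a) If $\tau$ is fixed, then*
$$\bar\Lambda\sim\bar\Lambda^{\rm sh}\sim w_\tau\,k^{-2/(\alpha m\tau)},$$
*where $w_\tau$ is the unique positive solution of*
$$\Psi(w):=\mathbb E\exp\Big(-\frac{2\,w^{p\tau/2}}{p\tau+2}\,W_1\cdots W_\tau\Big)=1-\epsilon .$$

*(b) If $\tau\to\infty$ and $\tau/\ln k\to0$, then $\bar\Lambda$ and $\bar\Lambda^{\rm sh}$ are both $\Theta(k^{-2/(\alpha m\tau)})$. If also $Y_\tau=(W_1\cdots W_\tau)^{-2/(p\tau)}$ converges in law to a variable with a unique $\epsilon$-quantile $w_\infty$, then both are asymptotic to $w_\infty k^{-2/(\alpha m\tau)}$. For independent slots this holds with $w_\infty=\exp(-\frac2p\mathbb E\ln W_1)$.*

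*Proof.* See Appendix II-B. ∎

The reason relays do not help is geometric. The probability that $y$ misses every transmission is nearly proportional to $\prod_t|y-Z_t|^p$, and the integral of this product over the disc is smallest when every $Z_t$ is at the center.

**Remark 2.** Under Rayleigh fading ($m=1$) we have $W_t=\beta\sum_{x\in\Pi_t}|x|^{-\alpha}$, so (2) gives
$$w_1=\frac{-\ln(1-\epsilon)}{\Gamma(1-\delta)}\Big(\frac{\alpha+2}{2\beta}\Big)^{\delta}.$$

**Scaling law of the MTC.** The rate used in [1] is $b=\mathbb E\ln(1+H_{\max}\bar\Lambda^{-\alpha/2}/S)$, where $H_{\max}$ is the largest of $\tau$ independent gains. For fixed $\tau$, this equals $\frac\alpha2\ln(1/\bar\Lambda)+O(1)\sim(\ln k)/(m\tau)$. With this rate,
$$C_\epsilon\sim\frac{(1-\epsilon)\,w_\tau}{\pi m\tau^2}\cdot\frac{\ln k}{s^2\,k^{2/(\alpha m\tau)}}.$$
Hence $C_\epsilon=\Theta(k^x\ln k)$ with the exponents in Table II.

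**Table II.** The exponent $x$ for fixed $\tau$.

| | Dense ($s$ fixed) | Large ($s^2\propto k$) | Large dense ($s^2\propto\sqrt k$) |
|---|---|---|---|
| [1] | $-\frac v\tau$ | $-1-\frac v\tau$ | $-\frac12-\frac v\tau$ |
| Theorem 1 | $-\frac2{\alpha m\tau}$ | $-1-\frac2{\alpha m\tau}$ | $-\frac12-\frac2{\alpha m\tau}$ |

## IV. Multicast Transmission Capacity with Multihop Multicast

In this section the slots are independent.

### A. Optimal Multicast over Multiple Hops

Define
$$\xi(r)=-\ln\mathbb E[F(\beta r^\alpha S)\mid\Pi],\qquad g(r)=\mathbb E\,\xi(r),\qquad g_2(r)=\mathbb E\,\xi(r)^2 .$$
All three are decreasing in $r$. By stationarity, $-\ln q_t(y,z)$ has the law of $\xi(\sqrt\Lambda\,|y-z|)$, so $g$ is the mean exposure from one transmission. A link of length $r$ succeeds with probability $\psi(\sqrt\Lambda\,r)$, where $\psi(r)=\mathbb P[H\ge\beta r^\alpha S]$. Put
$$c_0=\frac{\beta^\delta\,\Gamma(1-\delta)\,\Gamma(m+\delta)}{\Gamma(m)},\qquad \kappa=\frac1\pi\int_{\mathbb R^2}g(|x|)\,dx,$$
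$$V(\Lambda)=\sup_\nu\,\inf_{y\in D}\int g(\sqrt\Lambda\,|y-z|)\,\nu(dz),$$
where $\nu$ ranges over the probability measures on $D$.

**Lemma 3.**

*(i) For $\gamma\in(0,1)$, we have $e^{-c_0r^2}\le\psi(r)\le\gamma^{-m}e^{-(1-\gamma)c_0r^2}$.*

*(ii) We have $g_2(r)=O(1+\ln^2r)$ for $r\le1$ and $g_2(r)=O(e^{-c_0r^2/4})$ for $r\ge1$. In particular, $\kappa<\infty$.*

*(iii) $V$ is a strictly decreasing bijection of $(0,\infty)$ onto itself.*

*Proof.* See Appendix II-C. ∎

**Theorem 2.**

*(a) If $\tau/\ln k\to\theta\in(0,\infty)$, then $\bar\Lambda\to V^{-1}(1/\theta)$.*

*(b) If $\tau/\ln k\to\infty$ and $\tau/k\to0$, then*
$$\bar\Lambda\sim\frac{\kappa\,\tau}{\ln(k/\tau)} .$$

*Proof.* See Appendix II-D. ∎

The optimal policy first informs a sparse backbone of receivers. It then spends most slots on transmissions from randomly chosen backbone nodes. Finally, it uses feedback to serve the few areas that remain.

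**Remark 3.** Under Rayleigh fading, the $n$th moment of $1-e^{-\xi(r)}$ is $\exp(-\beta^\delta\Gamma(1-\delta)\Gamma(n+\delta)r^2/\Gamma(n))$ [6, Theorem 1]. Expanding $\xi=\sum_{n\ge1}(1-e^{-\xi})^n/n$ and using the beta integral gives
$$\kappa=\sum_{n\ge1}\frac{\beta^{-\delta}\,\Gamma(n)}{n\,\Gamma(1-\delta)\Gamma(n+\delta)}
=\frac{\sin\pi\delta}{\pi\beta^\delta}\int_0^1\frac{-u^{\delta-1}\ln u}{1-u}\,du
=\frac{\sin\pi\delta}{\pi\beta^\delta}\sum_{j\ge0}\frac1{(j+\delta)^2}.$$
For $\alpha=4$ this is $\pi/(2\sqrt\beta)$.

**Remark 4.** The limits in Theorem 2 do not depend on $\epsilon$. By contrast, put $x=(\epsilon v/k)^{v/\tau}$. The condition in (1) says that $x\le\epsilon$. For $\epsilon\le1/e$ and $v\le\tau<k$, the expression in (1) is then at most
$$2vx=\frac{2\tau x\ln(1/x)}{\ln(k/(\epsilon v))}\le\frac{2\epsilon\ln(1/\epsilon)\,\tau}{\ln(k/\tau)}.$$
Theorem 2(b) removes the factor $\epsilon\ln(1/\epsilon)$.

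Once $\tau$ is of order $k$, receivers can be served individually, and the gaps between them limit the intensity.

**Theorem 3.**

*(a) There is a nondecreasing function $h:(0,\infty)\to(0,1/c_0]$, not depending on $\epsilon$, such that whenever $\tau/k\to\theta\in(0,\infty)$,*
$$h(\theta)\le\liminf\bar\Lambda/k\le\limsup\bar\Lambda/k\le h(\theta+).$$
*In particular, $\bar\Lambda\sim h(\theta)k$ for all $\theta$ outside a countable set.*

*(b) If $\tau/k\to\infty$, then*
$$\bar\Lambda\sim\frac{k\ln\tau}{c_0\ln k}.$$

*Proof.* See Appendix II-E. ∎

### B. Capacity Gain from Relaying

**Corollary 1.** *The gain $\bar\Lambda/\bar\Lambda^{\rm sh}$ tends to $1$ if $\tau/\ln k\to0$. It is bounded if $\tau=O(\ln k)$, and it tends to infinity if $\tau/\ln k\to\infty$.*

*Proof.* The first claim follows from Theorem 1. Suppose that $\tau/\ln k\to\theta\in(0,\infty)$. Then $\bar\Lambda=O(1)$. Also, $\bar\Lambda^{\rm sh}$ is bounded away from zero. Indeed, it is monotone in $\tau$, and by Theorem 1(b) it eventually exceeds any given null sequence for a suitable delay that is $o(\ln k)$.

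Now let $\tau/\ln k\to\infty$. W.h.p. some receiver has $|y|\ge1/2$ and $E_y\ge\frac12\ln k$. For $\Lambda\ge4$, its mean single-hop exposure is at most $\tau g(\sqrt\Lambda/2)=O(\tau e^{-c_0\Lambda/32})$ by Lemma 3(ii). This is $o(\ln k)$ when $\Lambda\ge(64/c_0)\ln(\tau/\ln k)$. Markov's inequality gives $\bar\Lambda^{\rm sh}=O(\ln(\tau/\ln k))$, which is $o(\bar\Lambda)$ by Theorems 2 and 3. ∎

**Corollary 2.** *At a constant rate $b$, such as $\log_2(1+\beta)$,*
$$s^2\sup_\tau C_\epsilon\to\frac{(1-\epsilon)\,b\,\kappa^*}{\pi},\qquad \kappa^*=\sup_{\theta>0}\frac{h(\theta)}\theta\in(0,\infty).$$
*Every asymptotically optimal delay is $\Theta(k)$.*

*Proof.* By Theorems 1–3, $\bar\Lambda/\tau\to0$ if $\tau/k$ tends to $0$ or $\infty$. If $\tau/k\to\theta\in(0,\infty)$, the limit points of $\bar\Lambda/\tau$ lie in $[h(\theta)/\theta,\,h(\theta+)/\theta]$. This upper endpoint is finite and at most $\kappa^*$. Passing to subsequences shows that $\sup_\tau\bar\Lambda/\tau$ is bounded and has limit superior at most $\kappa^*$. Its limit inferior is at least $h(\theta)/\theta$ for every $\theta$. ∎

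## V. Conclusions

We have determined the first-order MTC for the exact outage event, optimized over all policies with one transmitter per slot. For delays below the scale $\ln k$, shared interferers improve the exponent of $k$ from $-v/\tau$ to $-2/(\alpha m\tau)$, and the source should do all the transmitting. For delays between $\ln k$ and $k$, relaying reduces the cost of multicast to a factor $\ln(k/\tau)$. At delays of order $k$, the capacity has the unicast order $1/s^2$. The explicit form of $h$, and long delays under temporally dependent interference, remain open.

## Appendix I. Useful Propositions

### A. Products of Distances in the Disc

**Proposition 1.** *Let $z_1,\dots,z_\tau\in D$ and $G(y)=\prod_t|y-z_t|$.*

*(i) $\frac1\pi\int_DG^p\,dy\ge\frac2{p\tau+2}$.*

*(ii) If $\tau\ge2$, some $\zeta$ on the unit circle satisfies $G(\zeta)\ge\frac12$ and $|\zeta-z_t|\ge\tau^{-2}$ for all $t$.*

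*Proof.* The mean of $\ln|y-z|$ over the circle $|y|=r$ is $\ln\max(r,|z|)$. By Jensen's inequality, the mean of $G^p$ over that circle is at least $r^{p\tau}$. Integrating in $r$ gives (i).

For (ii), let $A$ be the set of points of the unit circle at distance less than $\tau^{-2}$ from some $z_t$. Its normalized length is at most $1/(2\tau)$. The function $\ln G$ has mean zero on the circle and is at most $\tau\ln2$. Its normalized integral over the complement of $A$ is therefore at least $-\frac12\ln2$. That complement is compact and has normalized length at least $\frac12$, so it contains a point where $\ln G\ge-\ln2$. ∎

### B. Exponential Weights on the Minimal Spanning Tree

Let $A\subset D$ be a fixed compact connected region with $C^2$ boundary. Join two receivers in $A$ when their distance is at most $\sqrt{x/k}$, and let $K(x)$ be the number of components. We use three known results.

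- **(K1)** For fixed $x>0$, $K(x)/k\to|A|\chi(x)$ in probability, where $\chi$ does not depend on $A$ ([15, Theorem 13.25]; see [16, Section 1] for the Poisson case).
- **(K2)** If $x\to\infty$ and $x-\ln k\to-\infty$, then $\mathbb EK(x)\sim|A|ke^{-x}/\pi$ [16, Theorem 1.1(a)].
- **(K3)** If $x-\ln k\to+\infty$, then $K(x)=1$ w.h.p. (by [16, Theorem 1.1(b)] and monotonicity in $x$).

**Proposition 2.** *For $u\in(0,1)$ there is a finite $c(u)$, not depending on $A$, such that*
$$\frac1k\sum_le^{ukl^2}\to c(u)|A|\quad\text{in probability}.$$
*The sum is over the edge lengths $l$ of the minimal spanning tree (MST) of the receivers in $A$.*

*Proof.* Let $N\ge1$ be the number of these receivers. Exactly $K(x)-1$ edges have $kl^2>x$, so the sum equals
$$N-1+\int_0^\infty ue^{ux}\,(K(x)-1)\,dx .$$
Choose $\gamma>0$ with $\gamma+u(1+\gamma)<1$, and put $x_\pm=(1\pm\gamma)\ln k$. We have $\mathbb EK(x)\le C_Ake^{-x}$ on $[0,x_-]$ for large $k$. Otherwise, a violating sequence would contradict $\mathbb EK\le k$ if $x$ stayed bounded, and (K2) if $x\to\infty$. By (K1) and Fatou's lemma, $\chi(x)=O(e^{-x})$.

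Fix $M$ and split the integral into four ranges.

- On $[0,M]$, the integral divided by $k$ converges to $|A|\int_0^Mue^{ux}\chi(x)\,dx$, by (K1) and the monotonicity of $K$.
- On $[M,x_-]$, its mean is $O(ke^{-(1-u)M})$.
- On $[x_-,x_+]$, we have $K(x)\le K(x_-)=O_P(k^\gamma)$, so it is $O_P(k^{\gamma+u(1+\gamma)})=o_P(k)$.
- Beyond $x_+$, it vanishes w.h.p. by (K3).

Letting $M\to\infty$ proves the claim with $c(u)=1/\pi+\int_0^\infty ue^{ux}\chi(x)\,dx$. ∎

## Appendix II. Proofs of Lemmas and Theorems

### A. Proof of Lemma 2

We omit the subscript $t$. Let $S^\circ=\sum_{x\in\Pi}|x|^{-\alpha}$. The inequalities of Jensen and Minkowski give
$$(S^\circ)^m\le\mathbb E[S^m\mid\Pi]\le\mathbb E[H^m]\,(S^\circ)^m.$$
By (2), $S^\circ$ is a positive stable variable, so $\mathbb E|\ln S^\circ|<\infty$. Also $S^\circ\ge\rho^{-\alpha}$. This proves the first two claims.

For (i), use $F(x)\le\phi(0)x^m$ together with $|\Lambda^{-1/2}x-y|\ge\Lambda^{-1/2}|x|(1-\sqrt\Lambda/\rho)$.

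For (ii), at every intensity at least $\Lambda$ the interference at any point of $D$ is at least
$$I=\sum_{x\in\Pi}H_x(\Lambda^{-1/2}|x|+1)^{-\alpha}.$$
Since $\phi$ is decreasing and $|y-z|\le2$, the stated bound holds with
$$W^-=\beta^m\,\mathbb E\big[(\Lambda^{-\alpha/2}I)^m\,\phi(2^\alpha\beta I)\,\big|\,\Pi\big].$$
As $\Lambda\downarrow0$, we have $I\downarrow0$ and $\Lambda^{-\alpha/2}I\uparrow S$, so $W^-\uparrow W$. At $\Lambda=1$, keeping only the nearest interferer gives
$$W^-=2^{-p}\,\mathbb E[F(2^\alpha\beta I)\mid\Pi]\ge2^{-p}\,\mathbb P[H\ge1]\,F(2^\alpha\beta)\,(1+\rho)^{-p}.$$
Thus $\ln(W/W^-)$ is integrable at $\Lambda=1$, and dominated convergence applies. ∎

### B. Proof of Theorem 1

Fix $w>0$ and put $\Lambda=wk^{-2/(p\tau)}$, which tends to zero. We bound the single-hop outage at $\Lambda$ from above. We then bound from below the outage of every policy at every intensity at least $\Lambda$.

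**(i) Fixed delay, achievability.** By Lemma 2(i), almost surely
$$\limsup\frac k\pi\int_D\prod_tq_t(y,0)\,dy\le\frac{2w^{p\tau/2}}{p\tau+2}\prod_tW_t .$$
By (3) and Fatou's lemma, the success probability is at least $\Psi(w)-o(1)$.

**(ii) Fixed delay, converse.** Take a finite $\eta$-net of $D$. For each sequence $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_\tau)$ of net points, define
$$u_t(y)=\Lambda^{p/2}W_t^-\,(|y-\zeta_t|-\eta)_+^p\le1,\qquad
Q(\boldsymbol\zeta)=\sum_yu_\tau(y)\,\mathbf 1\Big\{e^{-E_y}<\prod_{t<\tau}u_t(y)\Big\},$$
where the sum runs over the receivers. By Campbell's theorem, the mean of $Q(\boldsymbol\zeta)$ given $(\Pi_t)$ is
$$w^{p\tau/2}A_\eta(\boldsymbol\zeta)\prod_tW_t^-,\qquad A_\eta(\boldsymbol\zeta)=\frac1\pi\int_D\prod_t(|y-\zeta_t|-\eta)_+^p\,dy .$$
Its conditional variance is at most this mean times $2^p\Lambda^{p/2}W_\tau$, which tends to zero. There are finitely many sequences, so
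$$\min_{\boldsymbol\zeta}Q(\boldsymbol\zeta)\to w^{p\tau/2}\,\min_{\boldsymbol\zeta}A_\eta(\boldsymbol\zeta)\prod_tW_t\quad\text{in probability}.$$

Run any policy as in Lemma 1, and let $\zeta_t$ be the net point nearest to $Z_t$. By Lemma 2(ii), $u_t(y)\le q_t(y,Z_t)$. Every receiver counted in $Q(\boldsymbol\zeta)$ is therefore uninformed after slot $\tau-1$. With the product taken over the receivers uninformed at that time, the success probability is
$$\mathbb E\prod_y\big(1-q_\tau(y,Z_\tau)\big)\le\mathbb E\exp\Big(-\min_{\boldsymbol\zeta}Q(\boldsymbol\zeta)\Big).$$
As $\eta\to0$, $A_\eta\to A_0$ uniformly on $D^\tau$, and $A_0\ge2/(p\tau+2)$ by Proposition 1(i). The success probability is thus at most $\Psi(w)+o(1)$, uniformly over policies. Since $\Psi$ is continuous and decreases strictly from $1$ to $0$, part (a) follows.

**(iii) Growing delay, achievability.** We have
$$k\prod_t\Lambda^{p/2}W_t=(w/Y_\tau)^{p\tau/2}. \tag{4}$$
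By Lemma 2, $\sup_yq_t(y,0)\le\vartheta_t\Lambda^{p/2}W_t$. Here $\vartheta_t=(1-\sqrt\Lambda/\rho_t)^{-p}$ if $\rho_t>2\sqrt\Lambda$, and $\vartheta_t=\max\{1,2^p/(\phi(0)\beta^m)\}$ otherwise. These variables are bounded and tend to $1$, so $\mathbb E\ln\vartheta_t\to0$. Markov's inequality gives $\sum_t\ln\vartheta_t=o_P(\tau)$, whatever the dependence between slots.

By (3) and (4), for every $\gamma>0$ the single-hop outage is at most
$$\mathbb E\min\Big\{1,\ (w/Y_\tau)^{p\tau/2}\prod_t\vartheta_t\Big\}\le\mathbb P[Y_\tau<(1+\gamma)w]+o(1). \tag{5}$$

**(iv) Growing delay, converse.** The receivers whose clock exceeds $\ln k-7\ln\tau$ form a uniform PPP on $D$ with mean $\tau^7$. Cover the unit circle by $O(\tau^3)$ discs of diameter $\tau^{-3}$ centered on it. Each contains $\Theta(\tau)$ such receivers on average, so w.h.p. each contains at least one.

Assume this event. Apply Proposition 1(ii) to the transmitters $Z_1,\dots,Z_\tau$ actually used, and choose such a receiver $y$ within $\tau^{-3}$ of $\zeta$. Then
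$$\prod_t|y-Z_t|\ge\tfrac12(1-1/\tau)^\tau\ge\tfrac18 .$$
Lemma 2(ii) and (4) give
$$X_\tau(y)\le\ln k-\frac{p\tau}2\ln\frac w{Y_\tau}+\sum_t\ln\frac{W_t}{W_t^-}+p\ln8 .$$
The sum is $o_P(\tau)$ by Markov's inequality. If $Y_\tau<w/(1+\gamma)$, then outside an event of probability $o(1)$ the right side is below $\ln k-7\ln\tau$, and $y$ is uninformed. Every policy therefore has outage at least
$$\mathbb P[Y_\tau<w/(1+\gamma)]-o(1). \tag{6}$$

Since $\mathbb E|\ln Y_\tau|\le\frac2p\mathbb E|\ln W_1|$, the variables $\ln Y_\tau$ are tight. Hence (5) and (6) give the order in (b), and they give the constant when $Y_\tau$ converges as stated. For independent slots, the law of large numbers identifies the limit. ∎

### C. Proof of Lemma 3

For (i), the gamma law with $m\ge1$ satisfies
$$e^{-mx}\le\mathbb P[H\ge x]\le\gamma^{-m}e^{-(1-\gamma)mx},$$
the upper bound being Chernoff's. Put $x=\beta r^\alpha S$ and apply (2). Then use $(1-\gamma)^\delta\ge1-\gamma$ and $\mathbb E[H^\delta]=\Gamma(m+\delta)/(m^\delta\Gamma(m))$.

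For (ii), keeping only the nearest interferer gives $\xi(1)\le C+p\ln(1+\rho)$, so $\xi(1)$ has all moments. Moreover,
$$\xi(r)+p\ln r=-\ln\mathbb E[\beta^mS^m\phi(\beta r^\alpha S)\mid\Pi] \tag{7}$$
is increasing in $r$. This proves the bound for $r\le1$. For $r\ge1$, the inequality $(1+x)e^{-x}\le1$ gives
$$\xi(r)\le(1-e^{-\xi(r)})(1+\xi(1)).$$
The first factor lies in $[0,1]$ and has mean $\psi(r)$. By Cauchy–Schwarz, $g_2(r)=O(\psi(r)^{1/2})$. Now apply (i) with $\gamma=\frac12$. Finally, $g\le\sqrt{g_2}$ gives $\kappa<\infty$.

For (iii), $g$ is strictly decreasing. By (7), $g(r)+p\ln r$ is increasing, with finite limit $-\mathbb E\ln W$ at $r=0$. In particular, $g$ is continuous on $(0,\infty)$. For $\Lambda<\Lambda'$, the difference $g(\sqrt\Lambda r)-g(\sqrt{\Lambda'}r)$ is positive and at most $\frac p2\ln(\Lambda'/\Lambda)$, and it tends to this bound as $r\to0$. It is therefore bounded away from zero on $(0,2]$.

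It follows that $V$ is continuous and strictly decreasing. Taking $\nu$ to be the unit mass at the origin gives $V(\Lambda)\ge g(\sqrt\Lambda)$, and averaging over $y$ gives $V(\Lambda)\le\kappa/\Lambda$. Hence the range of $V$ is $(0,\infty)$. ∎

### D. Proof of Theorem 2

Put $L=\ln(k/\tau)$. Let $\Lambda_0=V^{-1}(1/\theta)$ in case (a), and $\Lambda_0=\kappa\tau/L$ in case (b). In both cases $L\to\infty$ and $\tau=\Theta(\Lambda_0L)$. In case (a) we have $L/\tau\to1/\theta$, and in case (b) we have $\Lambda_0\to\infty$. Fix $\gamma\in(0,1)$.

**(i) Converse.** Let $\Lambda\ge(1+\gamma)^4\Lambda_0$, and put $\Lambda_1=(1+\gamma)^2\Lambda_0$. Consider the squares of a grid, of diameter $d=(\tau L)^{-1/2}$, that lie in $D$. There are $n\sim2\pi\tau L$ of them, and they cover $D$ up to area $o(1)$.

In each nonempty square, call the receiver with the largest clock its *witness*. Call slot $t$ *close* to a witness $y$ if $|y-Z_t|<d/\gamma$. If the slot is not close, then
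$$\sqrt\Lambda\,|y-Z_t|\ge\sqrt{\Lambda_1}\,|y'-Z_t|\quad\text{for all }y'\text{ in the square of }y. \tag{8}$$

For each witness, define
$$M_y=\sum_{t\text{ not close to }y}\big[-\ln q_t(y,Z_t)-g(\sqrt\Lambda\,|y-Z_t|)\big].$$
Use the filtration in which the receivers, clocks and random choices are known from the start, and $\Pi_t$ is revealed at time $t$. Then $Z_t$ is predictable, so the summands are martingale differences. By (8) and Lemma 3(ii),
$$\mathbb E\sum_yM_y^2\le\frac{2\tau}{d^2}\int_{\mathbb R^2}g_2(\sqrt{\Lambda_1}\,|x|)\,dx=O(nL).$$

Call a square *good* if it satisfies three conditions.

1. It has a witness with clock at least $L-2\ln L$. A square holds $e^L/(2\pi L)$ receivers on average, so this fails with probability $e^{-L/(2\pi)}$.
2. No slot is close to its witness. Each slot is close to $O(1)$ witnesses, so this fails for $O(\tau)=o(n)$ squares.
3. Its witness has $M_y\le L^{2/3}$. This fails for $O(nL^{-1/3})$ squares on average.

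Thus w.h.p. all but $o(n)$ squares are good, uniformly over policies and over $\Lambda$.

Suppose that this event holds and there is no outage. Every witness then has exposure at least its clock. By (8),
$$U(y'):=\frac1\tau\sum_tg(\sqrt{\Lambda_1}\,|y'-Z_t|)\ge(1-o(1))\frac L\tau \tag{9}$$
for all $y'\in D$ outside a set of area $o(1)$. We show that (9) is impossible for large $k$, so that the outage probability tends to one.

In case (b), (9) contradicts
$$\frac1\pi\int_DU\le\frac{\kappa}{\Lambda_1}=\frac{L}{(1+\gamma)^2\tau}.$$

In case (a), put $\varrho=(1+\gamma)^{-1/2}$. Let $\nu$ be the empirical measure of the $Z_t$, convolved with the uniform law on $B(0,1-\varrho)$. For $y\in\varrho D$, the integral $\int g(\sqrt{\Lambda_1}|y-z|)\,\nu(dz)$ is the average of $U$ over $B(y,1-\varrho)\subset D$. By (9), it is at least $(1-o(1))/\theta$, uniformly in $y$.

Project $\nu$ onto $\varrho D$, which can only shorten distances to points of $\varrho D$, and then dilate by $1/\varrho$. This gives
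$$V((1+\gamma)\Lambda_0)=V(\varrho^2\Lambda_1)\ge(1-o(1))/\theta,$$
contradicting Lemma 3(iii).

**(ii) Achievability.** Let $\Lambda=(1-\gamma)\Lambda_0$. We first need a lower bound on exposure that tolerates small displacements. For $d\in(0,1)$, with $F(\infty)=1$, define
$$\xi_d(r)=\min\Big\{(1/d-r)_+,\ -\ln\mathbb E\Big[F\Big(\beta(r+2d)^\alpha\sum_{x\in\Pi}H_x(|x|-d)_+^{-\alpha}\Big)\Big|\,\Pi\Big]\Big\}.$$
The function $g_d=\mathbb E\,\xi_d$ is continuous, vanishes beyond $1/d$, and increases to $g$ as $d\downarrow0$. Suppose that $y'$ and $z'$ lie within $d/\sqrt\Lambda$ of $y$ and $z$, respectively. The triangle inequality gives
$$-\ln q_t(y',z')\ge\xi_d(\sqrt\Lambda\,|y-z|), \tag{10}$$
where $\xi_d$ is computed from the PPP $\Pi_t-\sqrt\Lambda\,y$.

We claim that there are constants $d,\sigma>0$ and a probability measure $\nu$ on $D$ such that, for large $k$,
$$\tau\int g_d(\sqrt\Lambda\,|y-z|)\,\nu(dz)\ge(1+\sigma)^3L. \tag{11}$$
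In case (a) this holds for all $y\in D$. In case (b) it holds for $|y|\le1-1/(d\sqrt\Lambda)$.

In case (a), $V(\Lambda)>1/\theta$. Choose $\nu$ and $\sigma$ so that the integral with $g$ in place of $g_d$ exceeds $(1+\sigma)^4/\theta$ throughout $D$. The sets on which the integral with $g_d$ exceeds this value are open and increase to $D$. By compactness, one $d$ suffices.

In case (b), take $\nu$ uniform. The integral then equals $(\pi\Lambda)^{-1}\int_{\mathbb R^2}g_d(|x|)\,dx$, and $\pi^{-1}\int_{\mathbb R^2}g_d(|x|)\,dx\uparrow\kappa$. This proves the claim.

From now on, implied constants may depend on $d$ and $\sigma$. Take a maximal $d/(2\sqrt\Lambda)$-separated set $\{y_j\}$ in $D$. The *cells* $B_j=D\cap B(y_j,d/(2\sqrt\Lambda))$ cover $D$. There are $O(\Lambda)$ cells, each of area $\Theta(1/\Lambda)$. Inequality (11) holds at every $y_j$, except for $O(\sqrt\Lambda)=o(\Lambda)$ of them in case (b). The policy has three phases.

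*Phase 1: inform a backbone.* Put $k_0=\Lambda\sqrt L$, which is $o(\tau)$. Mark each receiver as a backbone node independently with probability $k_0/k$.

For $y\in D$, let the *parent* of $y$ be the nearest node among the source and the backbone nodes closer to the origin than $y$. Let $R(y)$ be its distance from $y$. Then $R(y)\le|y|$, and for $r\le|y|$ the set $B(y,r)\cap B(0,|y|)$ contains a disc of radius $r/2$. Hence $\mathbb P[R(y)>r]\le e^{-k_0r^2/4}$. Since $k_0/\Lambda\to\infty$,
$$\sup_y\,\mathbb E\exp\big(3c_0(\sqrt\Lambda\,R(y)+1)^2\big)=O(1). \tag{12}$$

Serve the backbone nodes in order of distance from the origin, with each parent transmitting until its child decodes. By Lemma 3(i), (12) and the Mecke formula, this takes $O(k_0)=o(\tau)$ slots on average.

*Phase 2: cover the cluster.* In each of the next $\lceil\tau/(1+\sigma)\rceil$ slots, draw an independent point $\zeta_t$ from $\nu$. Let the backbone node or source nearest to $\zeta_t$ transmit.

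Consider a cell whose center $y_j$ satisfies (11). By (10) and Lemma 1, all its receivers are informed after this phase if the following three events occur.

1. Each of the $O(1)$ cells meeting $B(y_j,1/(d\sqrt\Lambda))$ contains a backbone node. This fails with probability $e^{-\Omega(\sqrt L)}$.
2. The sum over this phase of the variables $\xi_d(\sqrt\Lambda|y_j-\zeta_t|)$ is at least $(1+\sigma)L$. Phase 1 ends at a stopping time, so these variables are i.i.d. They lie in $[0,1/d]$, and their sum has mean at least $(1+\sigma)^2L$. By Chebyshev's inequality, this event fails with probability $O(1/L)$.
3. Every clock in $B_j$ is at most $(1+\sigma)L$. The number $N_j$ of receivers in $B_j$ has mean $O(k/\Lambda)=O(Le^L)$, so this fails with probability $O(Le^{-\sigma L})$.

Let $\pi_j$ be the probability that $B_j$ still contains an uninformed receiver. We have shown that $\sum_j\pi_j^{1/3}=o(\Lambda)$.

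*Phase 3: finish the remaining cells.* For each unfinished cell, let the parent of $y_j$ transmit until the whole cell is informed. In each slot, each of its receivers decodes with probability at least $\psi_j=\exp(-c_0(\sqrt\Lambda R(y_j)+1)^2)$. By the union bound, the conditional mean duration is at most
$$\sum_{i\ge0}\min\{1,N_je^{-i\psi_j}\}\le\frac{2+\ln^+N_j}{\psi_j}.$$
The $L^3$ norm of $2+\ln^+N_j$ is $O(L)$, and that of $1/\psi_j$ is $O(1)$ by (12). By Hölder's inequality, the mean duration of this phase is
$$O(L)\sum_j\pi_j^{1/3}=o(\Lambda L)=o(\tau).$$

The three phases inform every receiver in $\tau/(1+\sigma)+o_P(\tau)$ slots. The outage probability thus tends to zero. Since $\gamma$ was arbitrary, the theorem follows. ∎

### E. Proof of Theorem 3

**(i) An upper bound for any $\tau\to\infty$.** Fix $\gamma\in(0,1)$ and put $r^2=(1-\gamma)(\ln k)/k$. Place $\Theta(k/\ln k)$ disjoint discs of radius $r+k^{-1/2}$ in $D$, none containing the origin. Independently, with probability $k^{-1+\gamma+o(1)}$, each disc contains exactly one receiver, and that receiver is within $k^{-1/2}$ of its center.

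Thus w.h.p. some receiver is at distance at least $r$ from every other node of the cluster. Under any policy, it is informed with probability at most
$$\tau\,\psi(\sqrt\Lambda\,r)\le\gamma^{-m}\,\tau\exp\big(-(1-\gamma)^2c_0\Lambda(\ln k)/k\big).$$
This tends to zero if $\Lambda\ge(1-\gamma)^{-3}k\ln\tau/(c_0\ln k)$. Hence
$$\bar\Lambda\le(1+o(1))\frac{k\ln\tau}{c_0\ln k}. \tag{13}$$

**(ii) Achievability in (b).** Fix $0<u<u'<1$. Put $\omega=\ln\tau/\ln k\ge1$ and $\Lambda=u\omega k/c_0$. Send the packet from the source to its nearest receiver and then along the MST, repeating each hop until it succeeds. By Lemma 3(i), a hop of length $l$ takes at most $e^{u\omega kl^2}$ slots on average.

By (K3), w.h.p. every hop has $kl^2\le(\ln k)/u'$. In that case
$$e^{u\omega kl^2}\le(\tau/k)^{u/u'}e^{ukl^2}.$$
The first hop has $kl^2=O_P(1)$. By Proposition 2, the total time is $(\tau/k)^{u/u'}O_P(k)=o_P(\tau)$. Together with (13), this proves (b).

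We turn to (a). Fix $a\in(0,1/c_0)$, and put $\Lambda=ak$ and $u=ac_0$. Call $e^{ukl^2}$ the *cost* of an edge of length $l$. It bounds the mean time needed to cross the edge.

Condition on the receiver positions. For a nonempty set $\mathcal S$ of informed receivers, let $J(\mathcal S)$ be the least mean time needed to inform all receivers without using the source. This is a finite Markov decision problem, and $J$ is nonincreasing in $\mathcal S$. If one transmission from a member of $\mathcal S$ leads to the random set $\mathcal S'$, Bellman's equation gives
$$\mathbb E[J(\mathcal S)-J(\mathcal S')]\le1. \tag{14}$$
Equality holds for an optimal transmitter as long as some receiver is uninformed.

Let $J_k^*=\max_yJ(\{y\})$, with value zero if there are no receivers. By Proposition 2, $J_k^*\le Mk$ w.h.p., where $M=\pi c(u)+1$.

**(iii) Convergence of the optimal mean time.** Define
$$T(a)=\liminf_{k\to\infty}\mathbb E\min\{J_k^*/k,\,M\}.$$
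We show that $J_k^*/k\to T(a)$ in probability.

Fix $\gamma>0$. Choose sizes $1/\gamma\le k_1<\dots<k_j$ such that
$$\mathbb E\min\{J^*_{k_i},Mk_i\}\le(T(a)+\gamma)k_i,\qquad \mathbb E\big[N_i\,\mathbf 1\{J^*_{k_i}>Mk_i\}\big]\le\gamma k_i,$$
where $N_i$ is the number of receivers in the problem of size $k_i$. Arbitrarily large sizes have both properties.

If $j$ and the ratios $k_{i+1}/k_i$ are large enough, then for all large $k$ we can cover all but a fraction $\gamma$ of $D$ by disjoint discs with radii among the numbers $\sqrt{k_i/k}$. To see this, as in [14], start with the largest radius. Tile the plane by squares whose side is the corresponding diameter, and inscribe a disc in each square lying in the uncovered part of $D$. Repeat with each smaller radius.

Suppose that consecutive radii, starting from $1$, have ratio at least $K$. In each round, the squares that meet an earlier circle have total area $O(1/K)$. The uncovered fraction $f$ therefore becomes at most $(1-\pi/4)f+O(1/K)$, which gives the required packing.

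By scale invariance, a disc of the $i$th size is a copy of the problem with parameters $(k_i,ak_i)$. Call it *good* if its own value $J^*$ is at most $Mk_i$. The receiver sets of different discs are independent, and there are at most $\gamma k$ discs. By the law of large numbers, w.h.p. both of the following hold.

- The values of the good discs sum to at most $(T(a)+2\gamma)k$.
- At most $3\gamma k$ receivers lie outside the good discs.

Now root the MST of all receivers at any starting receiver, and examine the receivers so that each follows its parent. If the current receiver is uninformed, let its parent serve it. If it is the first one examined in a good disc, run the optimal policy of that disc from it.

This procedure uses at most $4\gamma k$ MST edges, all from a set determined by the positions and the root. Fix $u'\in(u,1)$. By Hölder's inequality and Proposition 2, w.h.p. any $4\gamma k$ MST edges have total cost $O(\gamma^{1-u/u'})k$.

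Since $\gamma$ is arbitrary, $\mathbb P[J_k^*>(T(a)+\gamma')k]\to0$ for every $\gamma'>0$. The bounded variables $\min\{J_k^*/k,M\}$ thus have a vanishing upper tail above $T(a)$, while the limit inferior of their means is $T(a)$. They therefore converge to $T(a)$ in probability, and so does $J_k^*/k$.

**(iv) A small neighborhood has little value.** For $\eta>0$, let $\mathcal N(z)$ be the set of receivers in $B(z,\eta)$. We claim that for every $\gamma>0$ there is an $\eta$ such that, w.h.p.,
$$J(\mathcal S)-J(\mathcal S\cup\mathcal N(z))\le\gamma k\quad\text{for all nonempty }\mathcal S\text{ and all }z\in D. \tag{15}$$

Take a finite $\eta$-net $\{z_i\}$ of $D$. By rounding corners, choose connected regions $A_i$ with $C^2$ boundary such that
$$D\cap B(z_i,4\eta)\subset A_i\subset D\cap B(z_i,5\eta).$$
W.h.p. every disc $B(z_i,\eta)$ contains a receiver. By Proposition 2, w.h.p. the MST of every $A_i$ also costs at most $26\pi c(u)\eta^2k$.

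Follow the segment from a member of $\mathcal S$ to $z$ in steps of length at most $\eta$, and take the nearest net point at each step. This gives $O(1/\eta)$ regions $A_i$ in which consecutive regions share a receiver. The first contains the chosen member of $\mathcal S$, and the last contains $\mathcal N(z)$. Sending the packet along their trees informs $\mathcal N(z)$ in mean time $O(\eta k)$. This proves (15).

**(v) Concentration of the delay.** Let $\tau/k\to\theta$, and fix a small $\gamma>0$. Condition on receiver positions for which (15) holds, $|J_k^*/k-T(a)|\le\gamma$, $J_k^*\le Mk$, $\mathcal N(0)\ne\emptyset$, and there are at most $2k$ receivers. These conditions hold w.h.p.

At any intensity at least $ak$, the probability that a given slot informs some receiver farther than $\eta$ from the transmitter is at most
$$2k\,\psi(\eta\sqrt{ak})=e^{-\Omega(k)}.$$
Let $\mathcal S_t$ be a nonempty set that grows by adding the receivers that decode in slot $t$, and put $\Delta_t=J(\mathcal S_{t-1})-J(\mathcal S_t)\in[0,Mk]$. By (15), $\Delta_t\le\gamma k$ outside an event of conditional probability $e^{-\Omega(k)}$.

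Whenever $\mathbb E[\Delta_t\mid\text{past}]\le1$, it follows that $\mathbb E[\Delta_t^2\mid\text{past}]\le2\gamma k$. Over at most $\tau$ such slots, the martingale
$$\sum_t\big(\Delta_t-\mathbb E[\Delta_t\mid\text{past}]\big) \tag{16}$$
has variance $O(\gamma k^2)$.

*Suppose that $\theta>T(a)$.* At intensity $ak$, the source informs its nearest receiver within $\sqrt k$ slots w.h.p. Use the optimal policy for $J$ from then on. If it has not finished by slot $\tau$, every conditional mean in (16) equals one, whereas $\sum_t\Delta_t\le J_k^*$. Then (16) is at most $-(\theta-T(a)-2\gamma)k$. By Chebyshev's inequality, this has probability $O(\gamma)$. Since $\gamma$ is arbitrary, the outage probability tends to zero.

*Suppose that $\theta<T(a)$.* Take any policy at any intensity at least $ak$. Let $\mathcal S_t$ be the union of $\mathcal N(0)$ and the informed set. By (15), $J(\mathcal S_0)\ge(T(a)-2\gamma)k$.

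If a receiver transmits, then $\mathbb E[\Delta_t\mid\text{past}]\le1$ by (14), since superposing extra interferers can only shrink the set that decodes. If the source transmits, then $\Delta_t=0$ outside an event of probability $e^{-\Omega(k)}$, so the same bound holds.

Success requires $\sum_t\Delta_t=J(\mathcal S_0)$, which makes (16) at least $(T(a)-\theta-3\gamma)k$. This has probability $O(\gamma)$. The outage probability therefore tends to one, uniformly over policies and over these intensities.

**(vi) The function $h$.** Define
$$h(\theta)=\sup\{a\in(0,1/c_0):T(a)<\theta\}.$$
The set is nonempty. Otherwise, step (v) would give $\bar\Lambda(k,\lceil\theta k/2\rceil)=o(k)$. By monotonicity in $\tau$, this would contradict Theorem 2(b) for a delay with $\tau/k\to0$ slowly enough.

The function $h$ is nondecreasing and does not involve $\epsilon$. Step (v) gives $\liminf\bar\Lambda/k\ge h(\theta)$.

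For the upper bound, let $\theta'>\theta$. If $h(\theta')<a<1/c_0$, then $T(a)\ge\theta'>\theta$, and step (v) gives $\limsup\bar\Lambda/k\le a$. If $h(\theta')=1/c_0$, apply (13) instead. In both cases $\limsup\bar\Lambda/k\le h(\theta')$. Letting $\theta'\downarrow\theta$ proves (a). ∎
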